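\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Online Contention Resolution Beats $1/(1+L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Online Contention Resolution Schemes (OCRS) for elements that each consume at most $L$ items. Ma, MacRury and Zhang proved that the guarantee of $1/(1+L)$ can be exceeded for every $L\ge2$ when elements are active independently. This separates standard OCRS from random-element OCRS.

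We give a proof of their theorem that takes about a page, applies to the same policy, and yields a larger guarantee. It uses a telescoping product and the Cauchy--Schwarz inequality. It needs no reduction to worst-case inputs and solves no auxiliary optimization problem.

We then show that one extra coin toss raises the improvement over $1/(1+L)$ from exponentially small in $L$ to $\Omega(L^{-5})$. For random-element OCRS on $L$-partite hypergraphs, it gives an improvement of $\Omega(L^{-6})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Network Revenue Management and in Online Combinatorial Auctions, requests for bundles of at most $L$ items arrive over time, and each must be served or refused on the spot. A common approach solves a fluid linear program and rounds its solution online. An OCRS \citep{FSZ} performs the rounding. Each element $j$ is active with the probability $x_j$ that the program prescribes, and the OCRS must accept it with probability $\alpha x_j$ without using any item twice.

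A union bound gives $\alpha=1/(1+L)$. \citet{MMZ} showed that whether one can do better depends on how elements become active. If they come in batches with at most one active element each (\emph{random-element} OCRS), then $1/(1+L)$ is optimal for prime powers $L$. If they are active independently (\emph{standard} OCRS), then it can be beaten for all $L\ge2$. The first claim follows quickly from an affine plane. The second is the difficult half of the separation, and it is the theorem we reprove.

\subsection{Overview of Our Results and Contribution}

The theorem concerns the exact-selection policy $\pi$ of Definition~\ref{def:pi}. Put
\begin{equation}\label{eq:bases}
\sigma:=1-\frac{\alpha}{1-\alpha L+\alpha/(2L)},
\qquad
\rho:=1-\frac{\alpha}{1-\alpha L+\alpha}.
\end{equation}
Theorem~3.8 of \citet{MMZ} says that $\pi$ is $\alpha$-selectable on standard inputs if
\begin{equation}\label{eq:theirs}
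1-\alpha(1+L)+\alpha^2\,\frac{L-1}{L}\,\sigma^{2L}\ge0.
\end{equation}
Here $\alpha$ lies in the range $0<\alpha\le1-\alpha L+\alpha/(2L)$ assumed by their Lemma~3.6, which is where $\sigma$ is a probability. In this range $\alpha<1/L$ and $0\le\sigma\le\rho$. Our Theorem~\ref{thm:main} reaches the same conclusion for all $\alpha<1/L$ with $\rho$ in place of $\sigma$, so it contains their theorem. Table~\ref{tab:results} lists the resulting guarantees, along with those of a modified policy.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}\hline
Guarantee minus $1/(1+L)$ & \citet{MMZ} & This paper\\ \hline
Standard, policy $\pi$ & $e^{-\Theta(L\log L)}$ & $\Theta(4^{-L}L^{-3})$ [\S\ref{sec:main}]\\
Standard, any policy & $e^{-\Theta(L\log L)}$ & $\Omega(L^{-5})$ [\S\ref{sec:poly}]\\
$L$-partite random-element, any policy & $e^{-\Theta(L\log L)}$ & $\Omega(L^{-6})$ [\S\ref{sec:poly}]\\ \hline
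\end{tabular}
\caption{Improvements over $1/(1+L)$ certified by each analysis. In each row, the new guarantee is the larger one for every $L\ge2$.}
\label{tab:results}
\end{table}

\subsection{Discussion of Results}

\paragraph{What is simpler.}
The union bound overcounts whenever two accepted elements block the same arrival. One therefore shows that any two disjoint elements can be accepted together, and that there are enough disjoint pairs. This outline is due to \citet{MMZ}. They first reduce to inputs in which the capacity constraints of the arriving element are tight and every other element meets it at most once. They then bound the joint acceptance probability by Jensen's inequality and a concave minimization over a totally unimodular system. Finally, they count disjoint pairs by characterizing the optimum of a bilinear program of unbounded dimension.

Our proof needs none of these steps, for three reasons. We count accepted elements instead of unavailable items, which lets us work with the input as given. We keep track of how much of an item's load has arrived so far, which makes the relevant product telescope. We count intersecting pairs one shared item at a time, which takes a single application of Cauchy--Schwarz.

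\paragraph{A polynomial improvement.}
The only exponential loss in the proof is in the probability of accepting two given elements. It is avoided by a policy that occasionally accepts almost everything at a low rate. This extension is not needed for the main theorem.

\subsection{Paper Outline}
Section~\ref{sec:model} defines the models and the policy. Section~\ref{sec:main} proves the main theorem and the separation. Section~\ref{sec:poly} gives the polynomial improvement, and Section~\ref{sec:conclusion} concludes. No proof relies on a lemma from earlier work. We do not revisit the random-order results of \citet{MMZ}, and we do not consider running times.

\subsection{Further Related Work}

\paragraph{Graph matchings.}
For $L=2$, \citet{EFGT} introduced the policy $\pi$ and proved a guarantee of $0.337$, which \citet{MMG} raised to $0.344$. The telescoping estimate in Lemma~\ref{lem:pair} extends to general $L$ a bound of \citet{MMG} on the probability that a vertex has no surviving edge. \citet{RCZZ} recently reached $0.3718$ by choosing between two distributions over matchings before the first arrival, a device related to our coin toss. These guarantees are better than ours at $L=2$, but their analyses are specific to graphs.

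\paragraph{Other proofs of $1/(1+L)$.}
The benchmark appears in revenue management \citep{MRST} and in auctions \citep{CCFPW}. It has since been attained by a stationary OCRS \citep{ANN} and extended to matchoids \citep{MNV}. The only earlier proof we know that exceeds it for all $L\ge2$ is that of \citet{MMZ}.

\paragraph{Fractional matchings in hypergraphs.}
\citet{Furedi} proved that an intersecting hypergraph of rank $L$ has fractional matching number at most $L-1+1/L$; see also \citet{CL}. Lemma~\ref{lem:count} is an elementary statement in the same spirit.

\section{OCRS Models and Exact Selection}\label{sec:model}

Throughout, $L\ge2$.

\begin{definition}[Random-element and Standard OCRS]
An input has a finite set $M$ of items and a finite set $N$ of elements. Element $j$ has a bundle $A_j\subseteq M$ with $|A_j|\le L$ and a \emph{mass} $x_j\ge0$, where
\begin{equation}\label{eq:load}
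\sum_{j:\,i\in A_j}x_j\le1\qquad\forall i\in M.
\end{equation}
The elements are partitioned into batches of mass at most $1$, which arrive in an order fixed in advance. Independently across batches, at most one element of each batch is \emph{active}, and it is $j$ with probability $x_j$. An OCRS decides on arrival whether to accept an active element, and accepted bundles must be pairwise disjoint. It is \emph{$\alpha$-selectable} if it accepts each $j$ with probability at least $\alpha x_j$.

The input is \emph{standard} if each batch has one element. It is \emph{$L$-partite} if $M$ splits into $L$ groups such that no bundle has two items from the same group.
\end{definition}

Let $Z_j$ be the event that $j$ is accepted. Let $F_j$ be the event that $j$ is \emph{feasible}, meaning that no item of $A_j$ has been used when its batch arrives.

\begin{definition}[Exact Selection; \citealp{EFGT,MMZ}]\label{def:pi}
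When $j$ arrives, the policy $\pi$ draws an independent bit $B_j$ with mean $\min\{1,\alpha/\bP(F_j)\}$. Element $j$ \emph{survives} if it is active and $B_j=1$. The policy accepts every surviving element that is feasible.
\end{definition}

The event $F_j$ depends only on previous batches. So if $\bP(F_j)\ge\alpha$, then $j$ survives with probability $q_j=\alpha x_j/\bP(F_j)\ge\alpha x_j$, and $\bP(Z_j)=\alpha x_j$. It is thus enough to prove $\bP(F_j)\ge\alpha$ by induction on the arrival order.

\paragraph{The inductive setting.}
Fix an element $j_0$ with bundle $A_0$, and call an element \emph{earlier} if its batch precedes that of $j_0$. Assume that $\bP(F_j)\ge\alpha$, and hence $\bP(Z_j)=\alpha x_j$, for every earlier $j$. For such a $j$, let $\ell_i(j)\le1$ be the mass of the elements that contain item $i$ and lie in batches before $j$. Item $i$ is used before $j$ with probability $\alpha\ell_i(j)$, so the union bound gives
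\begin{equation}\label{eq:union}
\bP(F_j)\ge1-\alpha(L-1)-\alpha\ell_i(j)\qquad\forall i\in A_j.
\end{equation}
Let $J$ be the set of earlier elements that meet $A_0$, and let $m$ be its mass. By \eqref{eq:load}, $m\le L$.

\section{Beating $1/(1+L)$ for Standard OCRS}\label{sec:main}

In the first subsection the input is standard and $0<\alpha<1/L$.

\subsection{Analysis of Exact Selection}\label{ssec:analysis}

\paragraph{(i) Count the accepted elements that block $j_0$.}
Let $R$ be the number of accepted elements of $J$. They use different items of $A_0$, so $R\in\{0,1,\dots,L\}$. This gives the Bonferroni-type inequality
\[
\mathbf 1\{R=0\}\ \ge\ (1-R)\Bigl(1-\frac RL\Bigr)\ =\ 1-R+\frac{R(R-1)}{L}.
\]
Since $F_{j_0}=\{R=0\}$, taking expectations yields
\begin{equation}\label{eq:second}
\bP(F_{j_0})\ge1-\alpha m+\frac1L\sum_{j,k\in J:\,j\ne k}\bP(Z_j\cap Z_k).
\end{equation}
Here and below, pairs are ordered, and the \emph{weight} of a pair $(j,k)$ is $x_jx_k$.

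\paragraph{(ii) Accept two disjoint elements together.}

\begin{lemma}\label{lem:pair}
If $j,k\in J$ have disjoint bundles, then $\bP(Z_j\cap Z_k)\ge\alpha^2\rho^{2L}x_jx_k$.
\end{lemma}

\begin{proof}
Fix an item $i$, and list the earlier elements containing it as $e_1,\dots,e_n$ in order of arrival. Put
\[
u_h:=1-\alpha(L-1)-\alpha(x_{e_1}+\dots+x_{e_h})\ \ge\ 1-\alpha L\ >\ 0.
\]
By \eqref{eq:union}, $\bP(F_{e_h})\ge u_{h-1}$, so $1-q_{e_h}\ge1-\alpha x_{e_h}/u_{h-1}=u_h/u_{h-1}$. Therefore
\[
\prod_{h=1}^n(1-q_{e_h})\ge\frac{u_n}{u_0}\ge\frac{1-\alpha L}{1-\alpha L+\alpha}=\rho.
\]
Both $j$ and $k$ are accepted if they survive and no other earlier element meeting $A_j\cup A_k$ does. Survivals are independent and $A_j\cup A_k$ has at most $2L$ items, so this has probability at least $q_jq_k\rho^{2L}\ge\alpha^2\rho^{2L}x_jx_k$.
\end{proof}

\paragraph{(iii) Count the intersecting pairs.}

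\begin{lemma}\label{lem:count}
The pairs $(j,k)\in J^2$ with $A_j\cap A_k\neq\emptyset$ have total weight at most $L^2-(L-1)$.
\end{lemma}

\begin{proof}
Label each $j\in J$ with one item of $A_j\cap A_0$. Let $d_i\le1$ be the mass of the elements of $J$ that contain item $i$. The pairs sharing a given item $i\in A_0$ have weight $d_i^2\le d_i$. Every other intersecting pair has two different labels and shares an item $i\notin A_0$. For such an item, split $d_i=a_1+\dots+a_L$ according to label. By Cauchy--Schwarz, the pairs that share $i$ and have different labels weigh
\begin{equation}\label{eq:cs}
d_i^2-(a_1^2+\dots+a_L^2)\le\Bigl(1-\frac1L\Bigr)d_i^2\le\Bigl(1-\frac1L\Bigr)d_i.
\end{equation}
Since $\sum_{i\in M}d_i\le Lm\le L^2$, the total weight is at most
\[
\frac1L\sum_{i\in A_0}d_i+\Bigl(1-\frac1L\Bigr)\sum_{i\in M}d_i\le1+L(L-1).\qedhere
\]
\end{proof}

The three steps combine to give the main theorem.

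\begin{theorem}\label{thm:main}
Let $L\ge2$, and suppose that $0<\alpha<1/L$ satisfies
\begin{equation}\label{eq:ours}
1-\alpha(1+L)+\alpha^2\,\frac{L-1}{L}\left(\frac{1-\alpha L}{1-\alpha L+\alpha}\right)^{2L}\ge0.
\end{equation}
Then $\pi$ is $\alpha$-selectable on standard inputs. In particular, this holds for some $\alpha>1/(1+L)$.
\end{theorem}

\begin{proof}
Put $c:=\alpha^2\rho^{2L}\le\alpha/2$ and $\gamma:=L-1$. All pairs in $J^2$ together weigh $m^2$, so by Lemma~\ref{lem:count} the disjoint ones weigh at least $m^2-L^2+\gamma$. Then \eqref{eq:second} and Lemma~\ref{lem:pair} give
\begin{equation}\label{eq:combine}
\bP(F_{j_0})\ge1-\alpha m+\frac cL\,(m^2-L^2+\gamma)\ge1-\alpha L+\frac{c\gamma}{L},
\end{equation}
where the last step uses $c(L^2-m^2)/L\le2c(L-m)\le\alpha(L-m)$. By \eqref{eq:ours} the right side is at least $\alpha$, which closes the induction. Finally, the left side of \eqref{eq:ours} is continuous in $\alpha$ and positive at $\alpha=1/(1+L)$.
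\end{proof}

As noted in Section~\ref{sec:intro}, \eqref{eq:theirs} implies \eqref{eq:ours}. For $L=2$, condition \eqref{eq:ours} allows $\alpha=0.3344$, compared with about $0.33336$ from \eqref{eq:theirs}. For large $L$, equality in \eqref{eq:ours} forces $\rho=1/2-O(4^{-L})$, so $\alpha-1/(1+L)=\Theta(4^{-L}L^{-3})$.

\subsection{Separation from Random-element OCRS}

For completeness, we include the other half of the separation. The construction is that of \citet{MMZ}.

\begin{proposition}
If $L$ is a prime power, no OCRS is $\alpha$-selectable on all random-element inputs for any $\alpha>1/(1+L)$.
\end{proposition}

\begin{proof}
Take the points of $\mathbb F_L^2$ as items, the lines as elements, and the $1+L$ parallel classes as batches. Fix $0<\eta\le1/L$. Give mass $(1-\eta)/L$ to each line in the first $L$ batches, and mass $\eta$ to each line in the last. This is a valid input. Lines from different batches meet, so at most one line is ever accepted. An $\alpha$-selectable OCRS accepts a line from the first $L$ batches with probability at least $\alpha L(1-\eta)$, and in that case it cannot accept a line from the last. Hence $\alpha\le1-\alpha L(1-\eta)$. Now let $\eta\to0$.
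\end{proof}

\section{A Polynomial Improvement for Standard and $L$-partite Inputs}\label{sec:poly}

We now treat two classes of inputs together. Set $\gamma:=L-1$ for standard inputs and $\gamma:=1$ for $L$-partite random-element inputs. Call two elements \emph{compatible} if they have disjoint bundles and lie in different batches.

\subsection{Counting Compatible Pairs}

\begin{lemma}\label{lem:count2}
The incompatible pairs in $J^2$ have total weight at most $L^2-\gamma$.
\end{lemma}

\begin{proof}
For standard inputs this is Lemma~\ref{lem:count}. For $L$-partite inputs we make two changes to its proof. First, an element containing $i\notin A_0$ cannot take its label from the group of $i$. At most $L-1$ labels then occur in \eqref{eq:cs}, and the factor $1-1/L$ improves to $1-1/(L-1)$. Second, we must add the disjoint pairs that share a batch, and these have different labels. A batch has mass at most $1$, so \eqref{eq:cs} applies to its intersection with $J$, and all batches together contribute at most $(1-1/L)m\le L-1$. The total is at most
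\[
\frac{L}{L-1}+\Bigl(1-\frac1{L-1}\Bigr)L^2+(L-1)=L^2-1.\qedhere
\]
\end{proof}

Inequalities \eqref{eq:union} and \eqref{eq:second} hold for any policy that accepts each earlier $j$ with probability exactly $\alpha x_j$. So \eqref{eq:combine} holds for any such policy and any $0\le c\le\alpha/2$, provided that $\bP(Z_j\cap Z_k)\ge cx_jx_k$ for all compatible $j,k\in J$. We next design a policy for which $c$ is only polynomially small.

\subsection{Exact Selection with a Cautious Mode}

Set
\[
\eps:=\frac{\gamma}{80L^2(1+L)^3},\qquad\alpha:=\frac{1+\eps}{1+L},\qquad\delta:=\frac{\alpha}{5L}.
\]
We will use two numerical facts. Since $\eps\le\alpha/(20L)$, we have $\delta+\eps\le\alpha/(4L)$. Also,
\[
(1-\alpha)^{2L}=(1+1/L)^{-2L}(1-\eps/L)^{2L}\ge e^{-2}(1-2\eps)\ge1/8.
\]

\begin{definition}[Cautious Policy]
Before any arrival, the policy $\pi'$ tosses a coin. Let $C$ be the event, of probability $\delta$, that it lands heads. Call $j$ \emph{critical} if $\bP(F_j)<\alpha+\delta$, where the probability is over all randomness, including the coin. The policy acts like $\pi$, except that the bits are independent given the coin, and $B_j$ has mean
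\[
\begin{cases}
\min\{1,\alpha/\bP(F_j)\}&\text{if $j$ is critical},\\
\alpha&\text{if $j$ is not critical and $C$ occurs},\\
\alpha\bigl(1-\bP(F_j\cap C)\bigr)/\bP(F_j\setminus C)&\text{otherwise}.
\end{cases}
\]
\end{definition}

The last value lies in $[0,1]$, because a non-critical $j$ has $\bP(F_j\setminus C)\ge\bP(F_j)-\delta\ge\alpha$. For critical and non-critical elements alike, $\bP(F_j)\ge\alpha$ implies $\bP(Z_j)=\alpha x_j$. We may therefore adopt the inductive setting of Section~\ref{sec:model} for $\pi'$.

\begin{lemma}\label{lem:pair2}
Under $\pi'$, compatible $j,k\in J$ satisfy $\bP(Z_j\cap Z_k)\ge\dfrac{\alpha^3}{80L}\,x_jx_k$.
\end{lemma}

\begin{proof}
We first show that critical elements have little mass. Fix an item $i$, and let $z$ be the mass of the earlier critical elements containing it. If there are any, let $e$ be one that arrives first. Then $\ell_i(e)\le1-z$, so \eqref{eq:union} gives
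\[
\alpha+\delta>\bP(F_e)\ge1-\alpha L+\alpha z=\alpha-\eps+\alpha z.
\]
Hence $z\le(\delta+\eps)/\alpha\le1/(4L)$.

Now condition on $C$. The batches are then independent, and $j$ and $k$ both survive with probability at least $\alpha^2x_jx_k$. In that case no other element of their batches is active. For every other batch $t$ preceding $j_0$, let $y_t\le1$ be the mass of its elements that meet $A_j\cup A_k$, and let $z_t$ be the critical part of this mass. None of these elements survives with probability at least
\[
1-\alpha(y_t-z_t)-z_t\ \ge\ (1-\alpha y_t)(1-z_t)\ \ge\ (1-\alpha)^{y_t}(1-z_t).
\]
We have $\sum_ty_t\le2L$ and $\sum_tz_t\le2L/(4L)=1/2$, so the product over $t$ is at least $\frac18\cdot\frac12$. When all these events occur, both $j$ and $k$ are accepted. Thus $\bP(Z_j\cap Z_k)\ge\delta\alpha^2x_jx_k/16$, as claimed.
\end{proof}

\begin{theorem}\label{thm:poly}
For every $L\ge2$, the policy $\pi'$ is $\alpha$-selectable with
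\[
\alpha=\frac1{1+L}+\frac{\gamma}{80L^2(1+L)^4},
\]
where $\gamma=L-1$ on standard inputs and $\gamma=1$ on $L$-partite random-element inputs.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:count2} and~\ref{lem:pair2}, inequality \eqref{eq:combine} holds with $c=\alpha^3/(80L)$. Since $\alpha\ge1/(1+L)$,
\[
\bP(F_{j_0})\ge1-\alpha L+\frac{\gamma\alpha^3}{80L^2}\ge1-\alpha L+\eps=\alpha.\qedhere
\]
\end{proof}

This exceeds the guarantees of \citet{MMZ} for both classes and every $L\ge2$. Their condition in the $L$-partite case is \eqref{eq:theirs} with $L-1$ replaced by $1$. So any guarantee $\beta\ge1/(1+L)$ that they certify has $\beta(1+L)-1\le\beta^2\gamma\sigma^{2L}/L$, with $\sigma$ evaluated at $\beta$. In their range, $\beta\le12/(11(1+L))$ and $\sigma^{2L}\le(2L+1)^{-4}\le1/(100L(1+L))$. It follows that $\beta(1+L)-1\le\gamma/(84L^2(1+L)^3)<\eps$.

\section{Conclusion and Open Questions}\label{sec:conclusion}

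Standard OCRS beats $1/(1+L)$ because the elements that can block an arrival cannot be pairwise intersecting at full load, and because independence lets two disjoint ones be accepted together. Each of these facts has a proof of a few lines.

Two questions remain. First, when $L-1$ is a prime power, the projective plane of order $L-1$ limits every standard OCRS to $1/(L-1+1/L)$ \citep[see][]{CL}. For these $L$, the best possible improvement over $1/(1+L)$ lies between $\Omega(L^{-5})$ and $O(L^{-2})$. What is its order? Second, does $\pi$ itself achieve a polynomial improvement, or is some modification such as the coin toss necessary?

\end{document}
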